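\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\crit}{crit}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\fh}{\widehat{f}}
\newcommand{\Sh}{\widehat{\Sigma}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\trsp}{^{\top}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nor}[1]{|\!|\!| #1 |\!|\!|}
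\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{Minimal Penalties for Multi-task Regression: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solnon, Arlot and Bach calibrate multi-task kernel ridge regression by estimating the covariance matrix of the noise with minimal penalties and inserting it into Mallows' criterion. We give a short proof of their two main results, the deviation bound for the covariance estimator and the oracle inequality over a finite collection. The proof includes the single-task theorem on which they rely, and its only probabilistic tool is the Laplace transform of a Gaussian quadratic form. The estimators and assumptions are unchanged, and the bounds improve in the number of tasks and in the condition number of the noise. We also treat jointly diagonalizable collections, for which the published statement needs a correction.
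\end{abstract}

\section{Introduction}

When several regression problems are related, solving them together can make up for a small sample. In kernel ridge regression this is done through a $p\times p$ regularization matrix $M$ that couples the $p$ tasks \citep{Evgeniou}. The criterion of \citet{Mallows} can select $M$, provided the covariance matrix $\Sigma$ of the noise is known.

For one task, the noise variance can be read from the data: the selected degrees of freedom drop abruptly when the constant in front of a suitable penalty crosses it. This method of minimal penalties is due to \citet{BM} and \citet{AM}. \citet{AB} extended it to ridge regression, by means of concentration inequalities that hold along the whole regularization path. The survey of \citet{Arlot} contains a self-contained proof for finite families of projections.

For several tasks, \citet{SAB} estimate $\Sigma$ by running this method in $p(p+1)/2$ directions. They bound the error of the estimator (their Theorem~20) and deduce their main result, an oracle inequality (their Theorem~26). The first proof starts from the theorem of \citet{AB}. The second controls four random processes and passes through an intermediate oracle inequality, in which underestimation and overestimation of $\Sigma$ are handled by different arguments.

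We prove both theorems from scratch, using two observations. First, locating the jump requires only a \emph{lower} bound on the residual sum of squares along the ridge path. The signal can be discarded from such a bound, and what remains is linear in the squared residual matrix. That matrix is a mixture of $n$ fixed projections, so no discretization of the path is needed. Second, the error on $\Sigma$ affects the penalty only through one weighted Frobenius norm, whatever its sign. One inequality for a fixed estimator and a union bound then give the oracle inequality.

Several ingredients are borrowed. Summation by parts over monotone ridge weights goes back to \citet{Speckman} and \citet{Li}. Locating the jump by comparison with a very large and a very small model follows \citet{BM} and \citet{AB}. The Cauchy--Schwarz comparison between a penalty and a variance is used by \citet{AB} and \citet{SAB}; we apply it directly to the error of the penalty. Our concentration lemma is a standard variant of an inequality of \citet{LM}.

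Sections~\ref{sec:setup}--\ref{sec:oracle} state the results. The main theorems are proved in Appendices~\ref{app:single}--\ref{app:oracle}. Appendix~\ref{app:HM}, on which they do not depend, deals with the companion result for jointly diagonalizable matrices (Theorem~29 of \citealp{SAB}). We show that this result fails as printed, and we prove a corrected version.

\subsection{Notations}
\begin{itemize}
\item $\norm{\cdot}$, $\norm{\cdot}_F$ and $\nor{\cdot}$ are the Euclidean, Frobenius and operator norms, $\preceq$ is the positive-semidefinite order, and $(e_j)$ is the canonical basis of $\R^p$.
\item $c(\Sigma):=\nor{\Sigma}\,\nor{\Sigma^{-1}}$, and $L$ is an absolute constant that may change from line to line.
\item Throughout, $\delta\ge2$ and $x:=(\delta+2)\ln n$. We assume $n\ge\max\{1600,16x\}$, which holds for all $n$ above some $n_0(\delta)$.
\end{itemize}

\section{Multi-task Regression: Model and Criterion}\label{sec:setup}

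The design is fixed, with an $n\times n$ positive-semidefinite kernel matrix $K$. We observe the $n\times p$ matrix $Y=F+E$, where $F$ is deterministic and the rows of $E$ are independent with law $\N(0,\Sigma)$, $\Sigma$ positive definite. Stacking columns gives $y=f+\e$, with $\e\sim\N(0,\Sigma\otimes I_n)$. A positive-definite $p\times p$ matrix $M$ defines the ridge estimator
\[
\fh_M:=A_My,\qquad A_M:=(M^{-1}\otimes K)\big(M^{-1}\otimes K+npI_{np}\big)^{-1}.
\]
The matrix $A_M$ is symmetric and $0\preceq A_M\preceq I$. Given a collection $\M$ of matrices $M$ and an estimator $S$ of $\Sigma$, we write $\Mh(S)$ for a minimizer over $\M$ of
\begin{equation}\label{eq:crit}
\crit(M):=\norm{\fh_M-y}^2+2\tr\big(A_M(S\otimes I_n)\big).
\end{equation}
All data-dependent choices are taken to be measurable.

\section{Single Task: Locating the Jump}\label{sec:single}

In this section $Y=F+\e\in\R^n$, with $\e\sim\N(0,\sigma^2I_n)$ and $\sigma>0$. Let $A_\lambda:=K(K+n\lambda I_n)^{-1}$, with $A_0:=I_n$ and $A_\infty:=0$. Set $R_\lambda:=I_n-A_\lambda$ and $\df(\lambda):=\tr A_\lambda$. For $C\ge0$, the minimal-penalty criterion is
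\begin{equation}\label{eq:min}
\lambda\in[0,\infty]\;\longmapsto\;\norm{R_\lambda Y}^2+C\,(2\tr A_\lambda-\tr A_\lambda^2)
=\norm{R_\lambda Y}^2-C\tr R_\lambda^2+nC .
\end{equation}

\begin{definition}
A number $\Ch\ge0$ is a \emph{jump point} if, for $C=\Ch$, the criterion \eqref{eq:min} has a minimizer $\lambda_1$ with $\df(\lambda_1)\le n/3$ and a minimizer $\lambda_2$ with $\df(\lambda_2)\ge n/10$.
\end{definition}

\begin{rem}[Existence]
The algorithm used by \citet{SAB} takes an invertible $K$ and returns a jump point with $\lambda_1=\lambda_2$. Allowing $\lambda_1\neq\lambda_2$ guarantees existence. Indeed, for invertible $K$ the criterion is continuous in $(C,\lambda)$, so the two requirements define closed sets of values of $C$. These sets cover $[0,\infty)$. The first contains $\norm{Y}^2$ (take $\lambda=\infty$) and the second contains $0$ (take $\lambda=0$), so they intersect.
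\end{rem}

\begin{theorem}\label{thm:single}
Fix $\lambda_0$ with $\df(\lambda_0)\le\sqrt n$. With probability at least $1-n^{-\delta}$, every jump point satisfies
\[
-7\sigma^2\sqrt{\frac xn}\;\le\;\Ch-\sigma^2\;\le\;120\,\sigma^2\sqrt{\frac xn}+\frac{40}{n}\norm{R_{\lambda_0}F}^2 .
\]
\end{theorem}

Theorem~\ref{thm:single} is proved in Appendix~\ref{app:single}. It implies the result that \citet[Theorem~15]{SAB} quote from \citet{AB}.

\section{Estimation of $\Sigma$}\label{sec:cov}

For nonzero $z\in\R^p$, the vector $Yz$ follows the single-task model with signal $Fz$ and variance $z\trsp\Sigma z$. Let $a(z)$ be any jump point computed from it. The estimator of \citet{SAB} is
\[
\Sh_{i,i}:=a(e_i),\qquad \Sh_{i,j}:=\tfrac12\big(a(e_i+e_j)-a(e_i)-a(e_j)\big)\quad(i\ne j),
\]
and their assumption on the signal is
\begin{equation}\label{eq:Hdf}
\forall j,\ \exists\lambda_{0,j}\in(0,\infty):\qquad
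\df(\lambda_{0,j})\le\sqrt n\quad\text{and}\quad
\norm{R_{\lambda_{0,j}}Fe_j}^2\le (e_j\trsp\Sigma e_j)\sqrt{n\ln n}.
\end{equation}

\begin{theorem}\label{thm:cov}
Assume \eqref{eq:Hdf}. With probability at least $1-\frac{p(p+1)}2n^{-\delta}$,
\begin{equation}\label{eq:frob}
\norm{\Sh-\Sigma}_F\le840\,p\,\nor{\Sigma}\sqrt{x/n},
\end{equation}
and hence $(1-\eta)\Sigma\preceq\Sh\preceq(1+\eta)\Sigma$ with $\eta:=840\,p\,c(\Sigma)\sqrt{(\delta+2)\ln(n)/n}$.
\end{theorem}

Theorem~\ref{thm:cov} is proved in Appendix~\ref{app:cov}. It implies Theorem~20 of \citet{SAB}, which has the same probability and $\eta=L(\delta+2)\,p\,c(\Sigma)^2\sqrt{\ln(n)/n}$.

\section{Oracle Inequality}\label{sec:oracle}

\subsection{Finite Collections}

This is the main result.

\begin{theorem}\label{thm:oracle}
Assume \eqref{eq:Hdf} and $\card\M\le C_\M n^{\alpha_\M}$. Let $\alpha:=\max\{\alpha_\M,2\}$ and $\Mh:=\Mh(\Sh)$. With probability at least $1-3p(p+C_\M)n^{-\delta}$,
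\begin{equation}\label{eq:oracle}
\frac{\norm{\fh_{\Mh}-f}^2}{np}\le\Big(1+\frac1{\ln n}\Big)\inf_{M\in\M}\frac{\norm{\fh_M-f}^2}{np}
+L\,c(\Sigma)\nor{\Sigma}(\alpha+\delta)\frac{p^2(\ln n)^2}{np}.
\end{equation}
The inequality also holds with the expectations of both sides, after adding to the right-hand side
\[
\frac{7\sqrt{p(p+C_\M)}}{n^{\delta/2}}\Big(\nor{\Sigma}+\frac{\norm{f}^2}{np}\Big).
\]
\end{theorem}

Theorem~\ref{thm:oracle} is proved in Appendix~\ref{app:oracle}. It implies both parts of Theorem~26 of \citet{SAB}, where the leading factor is $(1+1/\ln n)^2$ and the remainder in \eqref{eq:oracle} is the larger quantity
\[
L\,c(\Sigma)^4\tr(\Sigma)(\alpha+\delta)^2\frac{p^3(\ln n)^3}{np}.
\]

\subsection{Jointly Diagonalizable Collections}

Suppose now that the matrices of $\M$, possibly infinitely many, share an orthonormal eigenbasis $(u_j)_{j\le p}$. Let $\Sh_\HM:=\sum_ja(u_j)u_ju_j\trsp$, and suppose that $\Mh:=\Mh(\Sh_\HM)$ exists.

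\begin{theorem}\label{thm:HM}
Assume either \eqref{eq:Hdf} with $u_j$ in place of $e_j$, and set $\kappa:=1$, or \eqref{eq:Hdf} itself, and set $\kappa:=p\,c(\Sigma)$. With probability at least $1-2pn^{-\delta}$,
\[
\frac{\norm{\fh_{\Mh}-f}^2}{np}\le\Big(1+\frac1{\ln n}\Big)\inf_{M\in\M}\frac{\norm{\fh_M-f}^2}{np}
+L\,\kappa\tr(\Sigma)(\delta+2)\frac{(\ln n)^2}{np}.
\]
The inequality also holds in expectation, after adding $n^{-\delta/2}(6\tr\Sigma+\norm{f}^2/n)$ to the right-hand side.
\end{theorem}

Theorem~\ref{thm:HM} is proved in Appendix~\ref{app:HM}.

\subsection{Comments on Theorem~\ref{thm:HM}}

Theorem~29 of \citet{SAB} states the remainder $L\tr(\Sigma)(\delta+2)^2(\ln n)^3/n$ under \eqref{eq:Hdf}. Theorem~\ref{thm:HM} improves on this when the assumption is read in the basis $(u_j)$. In the canonical basis, it gives this remainder up to a factor $c(\Sigma)$. Some such loss is unavoidable, because \eqref{eq:Hdf} does not compare bias and noise in the directions $u_j$.

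\begin{ex}[The printed statement fails for ill-conditioned noise]
Take $p=2$, $K=I_n$, $u_1=(1,1)\trsp/\sqrt2$ and $u_2=(1,-1)\trsp/\sqrt2$. Let $\Sigma=u_1u_1\trsp+n^{-2}u_2u_2\trsp$ and $F=Gu_2\trsp$, where $G\in\R^n$ has $\norm{G}^2=\sqrt n$. Then \eqref{eq:Hdf} holds, since $\norm{Fe_j}^2=\sqrt n/2$ and $\Sigma_{j,j}\ge1/2$.

Here $A_\lambda=sI_n$ with $s\in[0,1]$, and \eqref{eq:min} equals $(1-s)^2(\norm{Y}^2-nC)+nC$. This forces $a(z)=\norm{Yz}^2/n$. For a matrix $M$ whose estimator multiplies $Yu_j$ by $s_j$, we get $\crit(M)=\sum_j(1+s_j^2)\norm{Yu_j}^2$. Let $\M$ consist of the two matrices with $(s_1,s_2)=(1/n,1/2)$ and $(s_1,s_2)=(1/n,1-1/n)$. The first is selected almost surely. In probability, its loss $\norm{\fh_M-f}^2$ is equivalent to $\sqrt n/4$, while the loss of the second tends to $0$. The printed statement would bound the selected loss by $O((\ln n)^3)$.
\end{ex}

\section{Conclusion}

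The guarantees for minimal penalties in multi-task regression follow from one Gaussian tail bound, one summation by parts and the Cauchy--Schwarz inequality. The argument also reduces the powers of $p$, $c(\Sigma)$ and $\ln n$ in the remainder. We do not know whether the remaining dependence on $p$ and $c(\Sigma)$ in Theorem~\ref{thm:oracle} is optimal.

\appendix

\section{Proof of Theorem~\ref{thm:single}}\label{app:single}

\subsection{A Gaussian Tool}

\begin{lemma}\label{lem:gauss}
Let $\e\sim\N(0,\Gamma)$ with $\gamma:=\nor{\Gamma}>0$. Let $W$ be a symmetric matrix with $\nor{W}\le1$, and let $u$ be a vector. For $0<\theta\le1/4$ and $t>0$, with probability at least $1-e^{-t}$,
\[
Z:=\scal{\e}{W\e+u}-\tr(W\Gamma)\;\le\;\theta\big(2\tr(W^2\Gamma)+\norm{u}^2\big)+\gamma t/\theta .
\]
\end{lemma}

\begin{proof}
Diagonalizing $\Gamma^{1/2}W\Gamma^{1/2}$ gives $Z=\sum_i\big(b_i(g_i^2-1)+w_ig_i\big)$, where the $g_i$ are independent standard Gaussian variables, $|b_i|\le\gamma$, $\sum b_i^2\le\gamma\tr(W^2\Gamma)$ and $\sum w_i^2\le\gamma\norm{u}^2$. Let $s:=\theta/\gamma$, so that $|2sb_i|\le1/2$. Since $-\ln(1-z)\le z+z^2$ for $|z|\le1/2$,
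\[
\ln\E e^{sZ}=\sum_i\Big(-sb_i-\frac12\ln(1-2sb_i)+\frac{s^2w_i^2}{2(1-2sb_i)}\Big)\le s^2\sum_i(2b_i^2+w_i^2).
\]
Markov's inequality gives the result.
\end{proof}

\subsection{The Proof}

For a symmetric matrix $R$ with $0\preceq R\preceq I_n$, let
\[
Q(R):=\norm{RY}^2-\sigma^2\tr R^2=\norm{RF}^2+\scal{\e}{R^2\e+2R^2F}-\sigma^2\tr R^2 .
\]
Put $\tau:=3\sigma^2\sqrt{nx}$. Apply Lemma~\ref{lem:gauss} with $(W,u)=\pm(R^2,2R^2F)$, $t=x$ and $\theta=\sqrt{x/n}\le1/4$. Its right-hand side is at most $\tau+\norm{RF}^2$. So for a fixed $R$, each of the bounds
\begin{equation}\label{eq:Q}
Q(R)\ge-\tau\qquad\text{and}\qquad Q(R)\le\tau+2\norm{RF}^2
\end{equation}
fails with probability at most $e^{-x}$.

Order an orthonormal eigenbasis of $K$ by increasing eigenvalue, and let $\Pi_k$ be the orthogonal projection onto the span of its first $k$ vectors. With probability at least $1-(n+1)e^{-x}\ge1-n^{-\delta}$, the first bound in \eqref{eq:Q} holds for $\Pi_1,\dots,\Pi_n$ and the second holds for $R_{\lambda_0}$. We work on this event.

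In this basis, $R_\lambda$ is diagonal with entries $1\ge r_1\ge\dots\ge r_n\ge r_{n+1}:=0$. Thus $R_\lambda^2=\sum_k(r_k^2-r_{k+1}^2)\Pi_k$, with nonnegative weights of sum at most $1$. As $Q(R)$ is linear in $R^2$,
\[
Q(R_\lambda)\ge-\tau\qquad\text{for every }\lambda\in[0,\infty].
\]
By \eqref{eq:min}, both $\lambda_1$ and $\lambda_2$ minimize $Q(R_\lambda)-(\Ch-\sigma^2)\tr R_\lambda^2$. Comparing $\lambda_1$ with $0$, and $\lambda_2$ with $\lambda_0$, yields
\[
(\sigma^2-\Ch)\tr R_{\lambda_1}^2\le\tau,\qquad
(\Ch-\sigma^2)\big(\tr R_{\lambda_0}^2-\tr R_{\lambda_2}^2\big)\le2\tau+2\norm{R_{\lambda_0}F}^2 .
\]
The theorem follows, because $\tr R_{\lambda_1}^2\ge(n-\df(\lambda_1))^2/n\ge4n/9$ and, for $n\ge1600$,
\[
\tr R_{\lambda_0}^2-\tr R_{\lambda_2}^2\ge\big(n-2\df(\lambda_0)\big)-\big(n-\df(\lambda_2)\big)\ge\frac n{10}-2\sqrt n\ge\frac n{20}.
\]
\qed

\section{Proof of Theorem~\ref{thm:cov}}\label{app:cov}

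Let $\gamma:=\nor{\Sigma}$. The eigenvalues of $R_\lambda$ are nondecreasing in $\lambda$, so $\lambda_0:=\min_j\lambda_{0,j}$ satisfies \eqref{eq:Hdf} for all $j$ at once. For each of the $p(p+1)/2$ vectors $z=e_i$ and $z=e_i+e_j$ $(i<j)$, we therefore have
\[
z\trsp\Sigma z\le4\gamma,\qquad\norm{R_{\lambda_0}Fz}^2\le4\gamma\sqrt{n\ln n}\le2\gamma\sqrt{nx}.
\]
By Theorem~\ref{thm:single} and a union bound, $|a(z)-z\trsp\Sigma z|\le560\gamma\sqrt{x/n}$ for all these $z$, with the stated probability. Every entry of $\Sh-\Sigma$ is then at most $840\gamma\sqrt{x/n}$ in absolute value, which gives \eqref{eq:frob}. Finally, $\nor{\Sigma^{-1/2}(\Sh-\Sigma)\Sigma^{-1/2}}\le\nor{\Sigma^{-1}}\,\norm{\Sh-\Sigma}_F\le\eta$. \qed

\section{Proof of Theorem~\ref{thm:oracle}}\label{app:oracle}

\subsection{The Penalty of a Fixed Estimator}

\begin{lemma}\label{lem:one}
Let $y=f+\e$ with $\e\sim\N(0,\Gamma)$, $\Gamma$ invertible and $\gamma:=\nor{\Gamma}$. Let $A$ be symmetric with $0\preceq A\preceq I$, and put $\xi:=Ay-f$. For $0<\theta\le1/4$ and $t>0$, with probability at least $1-3e^{-t}$, every matrix $\Gh$ satisfies
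\[
\big|\scal{\e}{\xi}-\tr(A\Gh)\big|\le6\theta\norm{\xi}^2+\frac{4\gamma t+D}{\theta},
\qquad\text{where }D:=\norm{(\Gh-\Gamma)\Gamma^{-1/2}}_F^2 .
\]
\end{lemma}

\begin{proof}
Write $\xi=A\e+h$ with $h:=(A-I)f$, and let $\rho:=\E\norm{\xi}^2=\tr(A^2\Gamma)+\norm{h}^2$. Apply Lemma~\ref{lem:gauss} with $(W,u)=\pm(A,h)$, and then with $(W,u)=-(A^2,2Ah)$ and $1/8$ in place of $\theta$. With probability at least $1-3e^{-t}$,
\[
\big|\scal{\e}{\xi}-\tr(A\Gamma)\big|\le2\theta\rho+\gamma t/\theta
\qquad\text{and}\qquad
\rho-\norm{\xi}^2\le\rho/2+8\gamma t .
\]
The Cauchy--Schwarz inequality gives
\[
\big|\tr\big(A(\Gh-\Gamma)\big)\big|\le\norm{\Gamma^{1/2}A}_F\sqrt D\le\sqrt{\rho D}\le\theta\rho+D/\theta .
\]
Add the first and third bounds. By the second, $3\theta\rho\le6\theta\norm{\xi}^2+48\theta\gamma t\le6\theta\norm{\xi}^2+3\gamma t/\theta$.
\end{proof}

\subsection{The Proof}

From now on, $\theta:=1/(72\ln n)$ and $\xi_M:=\fh_M-f$.

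\emph{1. Selection.} Expanding the square in \eqref{eq:crit},
\[
\crit(M)-\norm{\e}^2=\norm{\xi_M}^2-2V_M,\qquad V_M:=\scal{\e}{\xi_M}-\tr\big(A_M(S\otimes I_n)\big).
\]
Suppose that, for some $T\ge0$,
\begin{equation}\label{eq:V}
|V_M|\le12\theta\norm{\xi_M}^2+T\qquad\text{for all }M\in\M .
\end{equation}
Then $\crit(\Mh)\le\crit(M)$ gives $(1-24\theta)\norm{\xi_{\Mh}}^2\le(1+24\theta)\norm{\xi_M}^2+4T$. Since $24\theta\le1/3$,
\begin{equation}\label{eq:select}
\norm{\xi_{\Mh}}^2\le\Big(1+\frac1{\ln n}\Big)\inf_{M\in\M}\norm{\xi_M}^2+6T .
\end{equation}

\emph{2. Union bound.} Apply Lemma~\ref{lem:one} to every $A_M$, with $\Gamma=\Sigma\otimes I_n$, $\Gh=\Sh\otimes I_n$ and $t=(\alpha+\delta)\ln n\ge x$. Let $\Omega$ be the intersection of these events with that of Theorem~\ref{thm:cov}. Then
\[
q:=\Proba(\Omega^c)\le\big(3C_\M+p(p+1)/2\big)n^{-\delta}\le3p(p+C_\M)n^{-\delta}.
\]
On $\Omega$, the bound \eqref{eq:frob} gives
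\[
D=n\norm{(\Sh-\Sigma)\Sigma^{-1/2}}_F^2\le840^2p^2c(\Sigma)\nor{\Sigma}\,x .
\]
So \eqref{eq:V} holds with $T=Lp^2c(\Sigma)\nor{\Sigma}(\alpha+\delta)(\ln n)^2$, and \eqref{eq:select} is \eqref{eq:oracle}.

\emph{3. Expectation.} We always have $\norm{\xi_{\Mh}}^2\le2\norm{\e}^2+2\norm{f}^2$, and $\E\norm{\e}^4\le3(n\tr\Sigma)^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:off}
\E\big[\norm{\xi_{\Mh}}^2\mathbf 1_{\Omega^c}\big]\le4\sqrt q\,n\tr\Sigma+2q\norm{f}^2 .
\end{equation}
Divide by $np$, and use $\tr\Sigma\le p\nor{\Sigma}$ and $q\le\sqrt q$. \qed

\section{Proof of Theorem~\ref{thm:HM}}\label{app:HM}

\subsection{The Penalty along a Ridge Path}

We extend Lemma~\ref{lem:one} to the whole path, by cutting the path along the level sets of a monotone function. This device comes from the theory of ordered smoothers \citep{Kneip,KPY,BY}, where it is combined with chaining. One scale is enough here.

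\begin{lemma}\label{lem:path}
In the setting of Section~\ref{sec:single}, let $\xi_\lambda:=A_\lambda Y-F$. With probability at least $1-n^{-\delta}$, for all $\lambda\in[0,\infty]$ and $C\ge0$,
\[
\big|\scal{\e}{\xi_\lambda}-C\df(\lambda)\big|\le12\theta\norm{\xi_\lambda}^2+\frac{9\sigma^2x+2D}{\theta},
\qquad\text{where }D:=\frac{n(C-\sigma^2)^2}{\sigma^2}.
\]
\end{lemma}

\begin{proof}
Note that $nC\le2n\sigma^2+D$. Let $b(\lambda):=\norm{R_\lambda F}^2$ and $\Lambda:=\{\lambda:b(\lambda)\le n^3\sigma^2\}$. On $\Lambda$, the function $b/\sigma^2-\df$ takes values in $[-n,n^3]$. Cut this range into at most $2n^4$ intervals of length $1/n$, and choose one representative in each nonempty preimage. Apply Lemma~\ref{lem:one} with $t=2x$ at every representative. Lemma~\ref{lem:gauss} with $W=I_n$, $u=0$, $t=2x$ and $1/4$ in place of $\theta$ gives $\norm{\e}\le2\sigma\sqrt n$. All these bounds hold outside an event of probability at most $(6n^4+1)e^{-2x}\le n^{-\delta}$.

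Let $\lambda\in\Lambda$, with representative $\lambda'$. The differences between the eigenvalues of $R_\lambda$ and of $R_{\lambda'}$ all have the same sign, and $(r-r')^2\le|r^2-r'^2|$ for $r,r'\ge0$. Since $b$ and $-\df$ are both nondecreasing,
\[
\norm{(A_\lambda-A_{\lambda'})F}^2\le|b(\lambda)-b(\lambda')|\le\frac{\sigma^2}n,\qquad
\nor{A_\lambda-A_{\lambda'}}\le|\df(\lambda)-\df(\lambda')|\le\frac1n .
\]
Hence $\norm{\xi_\lambda-\xi_{\lambda'}}\le3\sigma/\sqrt n$. Passing from $\lambda'$ to $\lambda$ changes the left-hand side of the claim by at most $6\sigma^2+C/n\le7\sigma^2+D$. Moreover, $6\theta\norm{\xi_{\lambda'}}^2\le12\theta\norm{\xi_\lambda}^2+\sigma^2$. The claim now follows from Lemma~\ref{lem:one} at $\lambda'$.

If $\lambda\notin\Lambda$, then $\norm{\xi_\lambda}\ge\sqrt{b(\lambda)}-\norm{\e}\ge\sigma n^{3/2}/2$. The left-hand side is then at most $\norm{\e}\,\norm{\xi_\lambda}+nC\le(12/n)\norm{\xi_\lambda}^2+D$, and $1/n\le\theta$.
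\end{proof}

\subsection{The Proof}

If $M=\sum_jd_ju_ju_j\trsp$, then $A_M=\sum_j(u_ju_j\trsp)\otimes A_{pd_j}$. So $\norm{\xi_M}^2$ and $V_M$ are the sums over $j$ of the corresponding single-task quantities, with data $Yu_j$, variance $\sigma_j^2:=u_j\trsp\Sigma u_j$, $\lambda=pd_j$ and $C=a(u_j)$. Apply Theorem~\ref{thm:single} and Lemma~\ref{lem:path} in each direction, with $\lambda_0:=\min_j\lambda_{0,j}$. Outside an event of probability $q\le2pn^{-\delta}$, \eqref{eq:V} holds with
\[
T=\frac L\theta\sum_{j=1}^p\Big(\sigma_j^2x+\frac{B_j^2}{n\sigma_j^2}\Big),\qquad B_j:=\norm{R_{\lambda_0}Fu_j}^2 .
\]
Under the first assumption, $B_j\le\sigma_j^2\sqrt{n\ln n}$. Under the second, $\sum_jB_j=\norm{R_{\lambda_0}F}_F^2\le\tr(\Sigma)\sqrt{n\ln n}$ and $\sigma_j^2\ge\tr(\Sigma)/(p\,c(\Sigma))$. In both cases $\sum_jB_j^2/(n\sigma_j^2)\le\kappa\tr(\Sigma)\ln n$, so $T\le L\kappa\tr(\Sigma)\,x\ln n$. The two assertions follow from \eqref{eq:select} and \eqref{eq:off}. \qed

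\end{document}
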